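\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gex}{\Gamma_\text{ex}}

\begin{document}

\title{Reaching the exact limit of phonon number resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf A vibrating solid holds its energy in discrete quanta, and a superconducting qubit can count them. Dispersive measurements have separated the lowest four levels of a nanomechanical resonator~\cite{AA} and have recently followed single jumps between the lowest two~\cite{Makihara}. Higher levels are harder to resolve, because they decay faster and because the qubit itself dissipates phonons. Here, we determine exactly how far control can push this boundary, and we give a measurement that reaches it. We prove that any detector attached through a relaxing qubit sees the oscillator through a beam splitter of transmissivity at most $\eta=(\sqrt{1+C}-1)/(\sqrt{1+C}+1)$, where $C$ is the cooperativity. This holds for every level structure, drive, ancilla and feedback law. In the high-fidelity regime, the optimal nondemolition measurement identifies and preserves $n$ phonons with probability $\eta^{2n}$, and it resolves $\frac14\sqrt C\,\ln[1/(1-\delta)]+O(1)$ levels with error $\delta$. Its error is $\pi$ times smaller than that of bit-by-bit dispersive counting with a two-level qubit at the best detuning. A resonant transmon of any anharmonicity attains this error to leading order when the number states outlive the qubit. With the coupling and relaxation rates of an existing device, and otherwise ideal components, every level up to $n=85$ is resolved with probability at least 90\%. All results are analytical.}

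Phonon number splitting was observed by Arrangoiz-Arriola \emph{et al.} in a phononic crystal resonator~\cite{AA} and by Sletten \emph{et al.} in a surface wave cavity~\cite{Sletten}. In Ref.~\cite{AA} the peaks were about five qubit linewidths apart and could be followed up to $n=3$, with a width that grows with the decay rate $n\kappa$ of the level~\cite{Gambetta}. Later experiments added parity measurement~\cite{vonLupke}, two-resonator tomography~\cite{Wollack} and fluxonium detectors~\cite{Lee}. Makihara \emph{et al.} have now performed repeated quantum nondemolition (QND) measurements and heralded one phonon with 85\% fidelity~\cite{Makihara}. Work on other oscillators offers further options, including bit-by-bit counting~\cite{Curtis}, quantum signal processing~\cite{Zeytinoglu} and resonant pulse sequences~\cite{Huang,Parity}.

The dispersive approach sets the benchmark. A two-level qubit with coupling $g$ and detuning $\Delta$ shifts by $2\chi=2g^2/\Delta$ per phonon. Reading $m$ binary digits of $n$ takes a total waiting time $(1-2^{-m})\pi/|\chi|$~\cite{Curtis}. Meanwhile each phonon decays at the rate $\kappa+\gamma_1g^2/\Delta^2$, where $\gamma_1$ is the qubit relaxation rate~\cite{Reagor}. For many digits, and to leading order in $g/\Delta$ and in the loss, the state is therefore destroyed with probability
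\begin{equation}\label{disp}
\pi n\left(\frac{\kappa|\Delta|}{g^2}+\frac{\gamma_1}{|\Delta|}\right)\ge\frac{4\pi n}{\sqrt C},
\qquad C:=\frac{4g^2}{\kappa\gamma_1}.
\end{equation}

Finding the best measurement requires a bound on all nonlinear and adaptive strategies at once. The limits we know of are narrower. Miao \emph{et al.} treat a particular optomechanical scheme~\cite{Miao}. Kobayashi and Yamamoto bound state preparation under control, but report that their Fock state bound is useful only for $n\lesssim4$~\cite{Kobayashi}. The closest work concerns the storage and emission of one photon~\cite{Gorshkov,Giannelli,Goto}. In particular, Goto \emph{et al.} obtained the expression $\eta$ as the maximum efficiency of a cavity single-photon source~\cite{Goto}, and the same expression governs classical resonant power transfer~\cite{Kurs}. Our contribution is to show that it constrains every operation on every state, and to solve the QND problem. The method is to find combinations of the oscillator and its baths that no detector can touch.

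We use the zero-temperature master equation of Ref.~\cite{AA}, with the controls left arbitrary. In the frame of the oscillator,
\begin{equation}\label{me}
\dot\rho=-ig[a^\dagger b+ab^\dagger,\rho]+\kappa D[b]\rho+\gamma_1D[a]\rho+\mathcal K_t\rho ,
\end{equation}
where $b$ lowers the oscillator, $a$ lowers the transmon, and $D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. The \emph{detector} is the transmon together with any auxiliary systems. The term $\mathcal K_t$ is any physical evolution of the detector alone, including instantaneous operations. It covers detuning, anharmonicity, drives, dephasing, readout, feedback and perfect quantum memories. The baths responsible for $\kappa$ and $\gamma_1$ are not observed. A \emph{protocol} starts with the detector uncorrelated with the oscillator, runs for any fixed time $T$, and reports a classical outcome. We write
\begin{equation}
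s=\sqrt{1+C},\quad \eta=\frac{s-1}{s+1},\quad \eps=1-\eta,\quad r=\frac{\kappa s}{2}.
\end{equation}

Our first result is that \emph{every protocol is exactly equivalent to an interferometer with a quantum instrument in one arm} (see Supplementary Information for all proofs). The initial oscillator state meets vacuum on a beam splitter of transmissivity
\begin{equation}\label{etaT}
\eta_T=\frac{C}{2+C+2s\coth rT}<\eta .
\end{equation}
The transmitted arm enters the instrument, which produces the outcome and an outgoing mode. The reflected arm bypasses the instrument and undergoes pure loss with amplitude transmission $\mu_T=s/(s\cosh rT+\sinh rT)$. A second beam splitter of transmissivity $\eta_T$ combines the two arms into the final oscillator state. Among protocols of duration $T$, only the instrument varies.

Three limits follow. Let $B_\eta(k|n)=\binom nk\eta^k(1-\eta)^{n-k}$. First, a number state drawn from a prior $p_n$ is identified in one shot with probability at most
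\begin{equation}\label{count}
\sum_k\max_n p_nB_\eta(k|n).
\end{equation}
Second, averaging helps only logarithmically. A number-resolved spectrum should distinguish a Poisson distribution of mean $\bar n$ restricted to even levels from the same distribution restricted to odd levels. At large $\bar n$ this takes of order $e^{4\eps\bar n}$ repetitions. Third, a state $\ket n$ prepared from the ground state has fidelity at most $\eta^n$ when $(n+1)\eps\le1$, however rare the heralding event. Preparing a negative Wigner function requires $C>8$.

The QND problem is harder, because a short protocol can leave phonons in the bypass arm and recover them by interference. Let $Q_n$ be the probability that a protocol applied to $\ket n$ reports $n$ and leaves the oscillator in $\ket n$. One $Q_n$ can be made close to unity by guessing, so we consider averages and the worst case. \emph{Let $p_0,\dots,p_N$ be a prior with $0<p_n\le\lambda p_{n-1}$, where $\lambda\ge1$ and $\lambda(N+1)\eps\le1/5$. Then every protocol, of any duration, obeys}
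\begin{equation}\label{qnd}
\sum_{n=0}^Np_nQ_n\le\sum_{n=0}^Np_n\,\eta^{2n}.
\end{equation}
Flat and truncated thermal priors have $\lambda=1$.

These bounds hold for any number of transmon levels. For the untruncated Kerr mode of Ref.~\cite{AA} without pure dephasing, all of them are approached arbitrarily closely, at any given $g$, $\kappa$ and $\gamma_1$. In that model, let $N_\delta$ be the largest $N$ for which some protocol has $Q_n\ge1-\delta$ for all $n\le N$. For fixed $0<\delta\le0.3$ and large $C$,
\begin{equation}\label{levels}
N_\delta=\frac{\sqrt C}{4}\ln\frac1{1-\delta}+O(1).
\end{equation}
The optimal error is $1-\eta^{2n}\simeq4n/\sqrt C$, a factor $\pi$ below Eq.~(\ref{disp}).

The optimal measurement removes the phonons and then restores them. The transmon is tuned to resonance and coupled to a transmission line, which raises its total decay rate to $\Gamma$. The quanta leaving through the line are counted, and the time-reversed wave packet with that many quanta is sent back. The ingredients are known: subtraction followed by re-preparation has been used with trapped ions~\cite{An}, and absorption by time reversal is standard~\cite{Cirac,Gorshkov,Yin}. Equation~(\ref{qnd}) shows that no measurement which leaves the energy in place can do better than the ideal version of this sequence.

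For a transmon of arbitrary anharmonicity and a long enough sequence, $Q_n$ approaches at least $(1-L_n)^2$, where
\begin{equation}\label{Ln}
L_n=n\,\frac{(\gamma_1+n\kappa)/\Gamma+\kappa(\Gamma+\kappa)/4g^2}{1-(n-1)g^2/2\Gamma^2},
\end{equation}
provided the denominator is positive and $L_n\le1$. No dispersive or two-level approximation is involved. Choose $\Gamma=2g\sqrt{N+\gamma_1/\kappa}$. For $C\gg1$ and $N\kappa\ll\gamma_1$ this gives $L_n\simeq2n/\sqrt C$, the optimal value. If the anharmonicity is cancelled, or a linear resonator replaces the transmon, the sequence achieves $Q_n=\eta_\text{lin}^{2n}$ for every $n$, with
\begin{equation}\label{lin}
\eta_\text{lin}=\frac{C}{\big(s+\sqrt{1+\kappa/\gamma_1}\,\big)^2}.
\end{equation}
Parametric control of the detector removes the term $\kappa/\gamma_1$ and yields $\eta$.

For the device of Ref.~\cite{AA}, $C=1.9\times10^4$. At its measured dispersive shift, the state $\ket3$ would survive a two-digit measurement with probability $0.19$, even with a perfect qubit. Equation~(\ref{Ln}) gives $Q_3>0.73$ with the same transmon parameters, and the optimal protocol gives $0.92$. For the device of Ref.~\cite{Makihara} we take $C=2.9\times10^7$. Equation~(\ref{Ln}) then gives $Q_n\ge0.9$ for all $n\le85$, and no control can extend this range beyond about 140 levels. These values are evaluations of formulas. They assume an ideal counter and source and no pure dephasing, so they are design targets rather than measured fidelities.

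We have found the exact limit of phonon number resolution in the standard model of quantum acoustics, together with a protocol that attains it. Two questions remain open here. We have not determined the QND optimum outside the range stated with Eq.~(\ref{qnd}), although Eq.~(\ref{count}) still bounds it. We have also not shown that a few-level transmon can reach the limit when $N\kappa\gtrsim\gamma_1$. Within Eq.~(\ref{me}), an optimal detector needs a fourfold increase of $g^2/\kappa\gamma_1$ to resolve twice as many levels. Any other route must change the model, for example by observing one of the baths or by using a coupling that does not conserve excitations.

\onecolumngrid
\bigskip
\begin{center}
\textbf{\large Supplemental information for: Reaching the exact limit of phonon number resolution}
\end{center}

\section{The equivalent interferometer}\label{secI}

\subsection{Input-output description}

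We represent all measurements, feedback and noise in $\mathcal K_t$ unitarily, by adding ancillas and memories to the detector. The outcome is read from the detector at time $T$. The two baths are white-noise fields $b_\text{in}$ and $a_\text{in}$ in vacuum. The joint evolution is then a unitary $U$, and the Heisenberg operators obey~\cite{GC,HP}
\begin{equation}\label{io}
\dot b=-\tfrac\kappa2b-iga-\sqrt\kappa\,b_\text{in},\qquad
b_\text{out}=b_\text{in}+\sqrt\kappa\,b,\qquad
a_\text{out}=a_\text{in}+\sqrt{\gamma_1}\,a .
\end{equation}
These relations do not depend on $\mathcal K_t$. The upper bounds use neither an equation of motion for $a$ nor its commutation relations.

\subsection{Conserved modes}

For every smooth real function $\beta$ on $[0,T]$,
\begin{align}
d[\beta]&:=\beta(0)b(0)+\int_0^T\!\Big[-\frac{\dot\beta+\kappa\beta/2}{\sqrt\kappa}\,b_\text{in}+\frac{ig\beta}{\sqrt{\gamma_1}}\,a_\text{in}\Big]dt\nonumber\\
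&\phantom{:}=\beta(T)b(T)+\int_0^T\!\Big[-\frac{\dot\beta-\kappa\beta/2}{\sqrt\kappa}\,b_\text{out}+\frac{ig\beta}{\sqrt{\gamma_1}}\,a_\text{out}\Big]dt .\label{dark}
\end{align}
Indeed, by the two output relations, the second line minus the first equals $\int_0^T\beta\,(\dot b+\kappa b/2+iga+\sqrt\kappa\,b_\text{in})\,dt=0$. Thus a fixed input mode is carried to a fixed output mode whatever the detector does. In such a mode, the field arriving from the transmon's bath cancels the drive from the oscillator.

Either line of Eq.~(\ref{dark}) gives
\begin{equation}\label{comm}
\big[d[\beta_1],d[\beta_2]^\dagger\big]=\frac{\beta_1(0)\beta_2(0)+\beta_1(T)\beta_2(T)}2+\frac1\kappa\int_0^T(\dot\beta_1\dot\beta_2+r^2\beta_1\beta_2)\,dt ,
\end{equation}
where we used $r^2=\kappa^2/4+\kappa g^2/\gamma_1$. Take
\begin{equation}
\beta_+(t)=\frac{\cosh r(T/2-t)}{\cosh(rT/2)},\qquad \beta_-(t)=\frac{\sinh r(T/2-t)}{\sinh(rT/2)},
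\end{equation}
so that $\beta_\pm(0)=1$ and $\beta_\pm(T)=\pm1$. The two modes are orthogonal by reflection symmetry. Since $\ddot\beta_\pm=r^2\beta_\pm$, the integral in Eq.~(\ref{comm}) for equal arguments is $[\beta_\pm\dot\beta_\pm]_0^T$. The normalized modes are therefore $d_\pm=\sqrt{\nu_\pm}\,d[\beta_\pm]$, with
\begin{equation}
\nu_+=\frac1{1+s\tanh(rT/2)},\qquad \nu_-=\frac1{1+s\coth(rT/2)} .
\end{equation}
Put $\Lambda=1+s^2+2s\coth rT$. Direct algebra gives
\begin{equation}
1-\nu_+-\nu_-=\frac C\Lambda=\eta_T,\qquad
\xi_T:=\nu_+-\nu_-=\frac{2s}{\Lambda\sinh rT}=\mu_T\eps_T,\qquad \eps_T:=1-\eta_T .
\end{equation}
Moreover, $\eta-\eta_T=2s\eta(\coth rT-1)/\Lambda>0$ and $\eta^{-1}-\eta_T=2s(\coth rT+1)/\eta\Lambda$. Multiplying these,
\begin{equation}\label{xi}
\xi_T^2=(\eta-\eta_T)(\eta^{-1}-\eta_T).
\end{equation}

\subsection{Factorization of the evolution}

Equation~(\ref{dark}) gives $[b(0),d_\pm^\dagger]=\sqrt{\nu_\pm}$ and $[b(T),d_\pm^\dagger]=\pm\sqrt{\nu_\pm}$. Hence
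\begin{equation}\label{bs}
b(0)=\sqrt{\eta_T}\,c+\sqrt{\eps_T}\,e_+,\qquad
b(T)=\sqrt{\eta_T}\,c'+\sqrt{\eps_T}\,e_-,\qquad
e_\pm=\frac{\sqrt{\nu_+}\,d_+\pm\sqrt{\nu_-}\,d_-}{\sqrt{\eps_T}},
\end{equation}
where $c$ and $c'$ are normalized input and output modes orthogonal to $d_\pm$. The overlap of $e_+$ and $e_-$ is $\mu_T$. We can thus write $e_-=\mu_Te_++\sqrt{1-\mu_T^2}\,e_\perp$, with $e_\perp$ a combination of $d_\pm$ orthogonal to $e_+$.

Factor the input Hilbert space into the two modes defined by the first line of Eq.~(\ref{dark}) and everything else, detector included. Factor the output space likewise, using the second line. By Eq.~(\ref{dark}), $U$ intertwines the displacement operators of these two-mode factors. Displacements act irreducibly, so $U=\openone\otimes W$ for a unitary $W$ between the remaining factors.

Every input mode orthogonal to $b(0)$ is in vacuum. The pair $(c,e_+)$ is therefore the result of mixing the oscillator state with vacuum on a beam splitter, and all modes orthogonal to this pair, including $e_\perp$, are empty. Let $\rho_\text{D}$ be the initial detector state and $\Pi_x$ the detector projector for outcome $x$. Then
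\begin{equation}
\mathcal I_x(\sigma)=\mathrm{Tr}_{\text{all but }c'}\big[\Pi_xW(\sigma_c\otimes\text{vac}\otimes\rho_\text{D})W^\dagger\big]
\end{equation}
defines completely positive maps from $c$ to $c'$ whose sum preserves the trace, that is, an instrument. The map from $e_+$ to $e_-$ is pure loss with amplitude transmission $\mu_T$. Together with Eq.~(\ref{bs}), this is the interferometer of the main text.

\section{Limits on counting, spectroscopy and heralding}\label{secII}

Let $\mathcal E_\eta$ be the pure-loss channel, which maps $\ket n\bra n$ to $\sum_kB_\eta(k|n)\ket k\bra k$. Transmissivities multiply under composition, and $\eta_T<\eta$. By Section~\ref{secI}, the outcome of any protocol applied to $\rho$ can therefore be reproduced by a measurement on $\mathcal E_\eta(\rho)$.

\subsection{Single-shot counting}

If that measurement has effects $M_n$, its success probability is $\sum_{k,n}p_nB_\eta(k|n)\bra kM_n\ket k$. Since $\sum_n\bra kM_n\ket k\le1$, Eq.~(\ref{count}) follows. We will also use
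\begin{equation}\label{ratio}
\frac{B_\eta(k|n+1)}{B_\eta(k|n)}=\frac{(n+1)(1-\eta)}{n+1-k}\le(k+1)(1-\eta),\qquad n\ge k .
\end{equation}

\subsection{Averaged spectra}

Consider the two equally likely diagonal states with populations proportional to $[1\pm(-1)^n]\,\bar n^n/n!$. After $\mathcal E_\eta$ their populations are
\begin{equation}
\pi_k^\pm=e^{-\eta\bar n}\frac{(\eta\bar n)^k}{k!}\,\frac{1\pm(-1)^ke^{-2\eps\bar n}}{1\pm e^{-2\bar n}},
\qquad\text{so}\qquad
F:=\sum_k\sqrt{\pi_k^+\pi_k^-}=\sqrt{\frac{1-e^{-4\eps\bar n}}{1-e^{-4\bar n}}}.
\end{equation}
An experiment on $M$ fresh copies is a measurement on $\mathcal E_\eta(\rho)^{\otimes M}$, even if the detector keeps a memory between runs. For two distributions with overlap $f$, the least error probability lies between $(1-\sqrt{1-f^2})/2\ge f^2/4$ and $f/2$~\cite{FvdG}. Here $f=F^M$. A fixed error below $1/4$ thus needs $M$ of order $1/\ln(1/F)$, which is of order $e^{4\eps\bar n}$ as $\bar n\to\infty$. The counter of Section~\ref{secIV} attains this order.

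\subsection{Heralded states}

If the oscillator starts in vacuum, $e_-$ is empty and independent of the outcome. The conditional final state is then $\mathcal E_{\eta_T}(\sigma')=\mathcal E_\eta(\sigma)$ for some states $\sigma'$ and $\sigma$. Its population in $\ket n$ is at most $\max_mB_\eta(n|m)$, which equals $\eta^n$ for $(n+1)\eps\le1$ by Eq.~(\ref{ratio}).

The Wigner function of $\mathcal E_{1/2}(\sigma)$ is a rescaled Husimi function of $\sigma$~\cite{LP}. It is nonnegative, so no negativity can be prepared for $\eta\le1/2$, that is, for $C\le8$. For $C>8$, the state $\mathcal E_\eta(\ket1\bra1)$ has parity $1-2\eta<0$ and is negative at the origin.

\section{Limit on nondemolition measurements}

\subsection{Average success probability}

We prove Eq.~(\ref{qnd}). Set $u=\lambda(N+1)\eps\le1/5$.

Suppose first that $\eta_T\le\eta^2$. We ignore the final state and apply the counting bound at transmissivity $\eta^2$:
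\begin{equation}
\sum_np_nQ_n\le\sum_k\max_{n\le N}p_nB_{\eta^2}(k|n).
\end{equation}
By Eq.~(\ref{ratio}), raising $n\ge k$ by one multiplies $p_nB_{\eta^2}(k|n)$ by at most $\lambda N(1-\eta^2)\le2u<1$. The maximum is at $n=k$, which gives Eq.~(\ref{qnd}).

Now suppose $\eta^2\le\eta_T<\eta$. For $n\le N$ we have
\begin{equation}\label{small}
\eps_T\le2\eps,\qquad n\eps/\eta\le u/\lambda,\qquad \eta^{-n}\le e^{u/\lambda}.
\end{equation}
The second inequality follows from $N\le(N+1)\eta$, and the third from $-\ln\eta\le\eps/\eta$.

Follow $\ket n$ through the interferometer. Let $k$ quanta enter the bypass arm, let $j\le k$ of them be lost there, and let $l$ quanta leave the unused port of the second beam splitter. For $n$ quanta to end in the oscillator, the instrument must turn $n-k$ quanta into $n-k+j+l$. If $K_{n\omega}$ are its Kraus operators for the report $n$, then
\begin{equation}
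Q_n=\sum_{\omega,j,l}\Big|\sum_{k}w_{njl}(k)\,\bra{n-k+j+l}K_{n\omega}\ket{n-k}\Big|^2 .
\end{equation}
The amplitudes $w$ belong to the fixed part of the interferometer and satisfy
\begin{equation}\label{w}
|w_{njl}(k)|^2=B_{\eps_T}(k|n)\,B_{1-\mu_T^2}(j|k)\,\big|\bra{n,l}S\ket{n-k+j+l,\,k-j}\big|^2 ,
\end{equation}
where $S$ is the unitary of the second beam splitter. Define
\begin{equation}
y_m=p_m\eta^{2m},\qquad Z_{nq}=\sum_{j+l=q}\sum_{k}\lambda^k\eta^{-2(n-k)}|w_{njl}(k)|^2 .
\end{equation}
Apply the Cauchy--Schwarz inequality to the sum over $k$ with weights $y_{n-k}$, and use $p_n\le\lambda^kp_{n-k}$. This gives
\begin{equation}
p_nQ_n\le\sum_{q\ge0}Z_{nq}\sum_\omega\sum_{m=0}^Ny_m\,|\bra{m+q}K_{n\omega}\ket m|^2 .
\end{equation}
If every $Z_{nq}\le1$, summing over $n$ with $\sum_{n,\omega}K_{n\omega}^\dagger K_{n\omega}\le\openone$ yields $\sum_np_nQ_n\le\sum_my_m$, which is Eq.~(\ref{qnd}). It remains to bound $Z_{nq}$.

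For $q=0$, the last factor of Eq.~(\ref{w}) equals $B_{\eps_T}(k|n)$. Using $\binom nk\le n^k$,
\begin{equation}
Z_{n0}=\sum_k\binom nk^2\Big(\frac{\eta_T}\eta\Big)^{2(n-k)}(\lambda\xi_T^2)^k\le\Big[\Big(\frac{\eta_T}\eta\Big)^2+n\lambda\xi_T^2\Big]^n .
\end{equation}
We have $1-(\eta_T/\eta)^2\ge\eta-\eta_T$. Also $\eta^{-1}-\eta_T\le(1-\eta^3)/\eta\le3\eps/\eta$, so Eqs.~(\ref{xi}) and (\ref{small}) give $n\lambda\xi_T^2\le3u(\eta-\eta_T)$. Since $3u<1$, we obtain $Z_{n0}\le1$. In words, shortening the protocol loses more transmissivity than the bypass can return.

For $q\ge1$, the term $k=0$ has $j=0$ and $l=q$. It equals
\begin{equation}
\Big(\frac{\eta_T}\eta\Big)^{2n}\binom{n+q}q\eps_T^q\le[(n+1)\eps_T]^q\le2u .
\end{equation}
For $k\ge1$ we bound the last factor of Eq.~(\ref{w}) by one and sum over $j$. With $x=\eta_T/\eta^2\ge1$, these terms contribute at most
\begin{equation}
(x+\lambda\eps_T)^n-x^n\le\eta^{-2n}[1+(\lambda-1)\eps_T]^n-1\le e^{2u/\lambda}e^{2u(\lambda-1)/\lambda}-1=e^{2u}-1 .
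\end{equation}
Thus $Z_{nq}\le2u+e^{2u}-1<0.9$. This completes the proof.

\subsection{Number of resolvable levels}

Define $N_*$ by $\eta^{2N_*}=1-\delta$. Since $\ln(1/\eta)=2\,\mathrm{artanh}(1/s)$, we have $N_*=\frac14\sqrt C\ln[1/(1-\delta)]+o(1)$. Section~\ref{secIV} gives protocols with $Q_n\to\eta^{2n}$, so $N_\delta\ge N_*-1$.

For the converse take $N=\lceil N_*\rceil+11$, $\lambda=1.1$ and $p_n\propto\lambda^n$. For $\delta\le0.3$ we have $N_*\eps<0.179$, so $u\le1/5$ at large $C$. Under this prior, $N-n$ is a truncated geometric variable. Removing the truncation can only increase the mean of $\eta^{-2(N-n)}$. Equation~(\ref{qnd}) therefore gives
\begin{equation}
\min_{n\le N}Q_n\le\eta^{2N}\frac{\lambda-1}{\lambda-\eta^{-2}}\le(1-\delta)\,\eta^{22}\,[1+20\eps+O(\eps^2)]<1-\delta
\end{equation}
for large $C$. Hence $N_\delta<N$, which proves Eq.~(\ref{levels}).

\section{Protocols that reach the limit}\label{secIV}

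\subsection{Release and reload}

Let $a=\sum_{j\ge1}\sqrt j\,\ket{j-1}\bra j$, with two or more levels, and let $P_j=\ket j\bra j$. On resonance the Hamiltonian is
\begin{equation}
H=\sum_{j\ge2}E_jP_j+g(a^\dagger b+ab^\dagger),
\end{equation}
where the $E_j$ are arbitrary. The Kerr model has $E_j=-\alpha j(j-1)/2$. A transmission line, which is part of the detector, couples to $a$ at the rate $\Gex=\Gamma-\gamma_1$. Between jumps the state evolves under $V(t)=\exp[-iHt-(\kappa b^\dagger b+\Gamma a^\dagger a)t/2]$.

Start from $\ket{n,0}$, with the transmon in its ground state. The amplitude for all $n$ quanta to enter the line at times $t_1<\dots<t_n<\tau$ is
\begin{equation}
\psi_n(t_1,\dots,t_n)=\Gex^{n/2}\bra{0,0}a\,V(t_n-t_{n-1})\,a\cdots a\,V(t_1)\ket{n,0}.
\end{equation}
The counter reports $n$ with probability $R_n=\|\psi_n\|^2$, and in that event both systems are empty.

During a second interval of length $\tau$, send in $n$ quanta. If they arrive at times $\tau-t_n<\dots<\tau-t_1$, the amplitude to finish in $\ket{n,0}$ with all outputs empty is
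\begin{equation}
(-1)^n\Gex^{n/2}\bra{n,0}V(t_1)\,a^\dagger\cdots a^\dagger V(t_n-t_{n-1})\,a^\dagger\ket{0,0}=(-1)^n\psi_n(t_1,\dots,t_n).
\end{equation}
The equality holds because, in the number basis, $V$ is a symmetric matrix and $a^\dagger$ is the transpose of $a$. The incident wave function $\psi_n^*/\|\psi_n\|$ therefore restores $\ket n$ with probability $R_n$. The full sequence has $Q_n=R_n^2$. We now evaluate $R_n$ for $\tau\to\infty$.

\subsection{Transmon of arbitrary anharmonicity}

Write $\overline O=\int_0^\infty\langle O\rangle dt$ for the release stage, with $n\ge1$. The excitation number $a^\dagger a+b^\dagger b$ never increases, so the problem is finite dimensional, and the state relaxes exponentially to vacuum. Each sector with $k=1,\dots,n$ excitations is left by exactly one jump. Its contribution to $\Gamma\,\overline{a^\dagger a}$ is thus at most one. In that sector $P_1bb^\dagger\le k\,a^\dagger a$ and $(1-P_0)b^\dagger b\le(k-1)a^\dagger a$. Summing over $k$,
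\begin{equation}\label{sectors}
\overline{P_1}\le\overline{a^\dagger a}\le\frac n\Gamma,\qquad
\overline{P_1bb^\dagger}\le\frac{n(n+1)}{2\Gamma},\qquad
\overline{(1-P_0)b^\dagger b}\le\frac{n(n-1)}{2\Gamma}.
\end{equation}

It remains to bound $X=\overline{P_0b^\dagger b}$. Define $Y_1=b^\dagger\ket0\bra1$, $Y_2=b^\dagger\ket1\bra2$ and $Y_3=b^{\dagger2}\ket0\bra2$, where the last two vanish for a two-level qubit. The master equation gives
\begin{align}
\partial_t\langle P_0\rangle&=2g\,\mathrm{Im}\langle Y_1\rangle+\Gamma\langle P_1\rangle,\\
\partial_t\langle P_0+P_1\rangle&=2\sqrt2\,g\,\mathrm{Im}\langle Y_2\rangle+2\Gamma\langle P_2\rangle,\\
\partial_t\langle Y_1\rangle&=ig\langle P_1bb^\dagger-P_0b^\dagger b-\sqrt2\,Y_3\rangle-\tfrac12(\Gamma+\kappa)\langle Y_1\rangle+\sqrt2\,\Gamma\langle Y_2\rangle .
\end{align}
The energies $E_j$ do not appear. Each left side integrates to zero, because the transmon starts and ends in its ground state. Inserting the first two integrated equations into the imaginary part of the third gives
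\begin{equation}\label{X}
X=\overline{P_1bb^\dagger}+\frac{\Gamma(\Gamma+\kappa)}{4g^2}\overline{P_1}-\frac{\Gamma^2}{g^2}\overline{P_2}-\sqrt2\,\mathrm{Re}\,\overline{Y_3}.
\end{equation}
Since $P_2bb^\dagger\le(n-1)P_2$ on the occupied sectors, the Cauchy--Schwarz inequality yields
\begin{equation}
\sqrt2\,|\overline{Y_3}|\le\sqrt{2(n-1)X\,\overline{P_2}}\le\frac{\Gamma^2}{g^2}\overline{P_2}+\frac{(n-1)g^2}{2\Gamma^2}X .
\end{equation}
Combining this with Eqs.~(\ref{sectors}) and (\ref{X}),
\begin{equation}
\Big[1-\frac{(n-1)g^2}{2\Gamma^2}\Big]X\le\frac{n(n+1)}{2\Gamma}+\frac{n(\Gamma+\kappa)}{4g^2}.
\end{equation}
The mean number of quanta lost to the two baths is $\gamma_1\overline{a^\dagger a}+\kappa X+\kappa\overline{(1-P_0)b^\dagger b}$. By the bounds above it is at most the quantity $L_n$ of Eq.~(\ref{Ln}). The probability of any loss cannot exceed this mean, so $R_n\ge1-L_n$.

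\subsection{Harmonic detector}

Let $a$ be untruncated and set all $E_j=0$. In the Kerr model this is an admissible control, since $\mathcal K_t$ may contain the opposite Kerr term. The system is now linear and passive, so the quanta leave independently and in the same temporal mode. The count has the distribution $B_{R_1}(k|n)$, and reloading any state $\sigma$ in the reversed mode produces $\mathcal E_{R_1}(\sigma)$ up to a known phase rotation.

For $n=1$, Eq.~(\ref{X}) and the balance $\kappa X+\Gamma\overline{P_1}=1$ give
\begin{equation}
R_1=\Gex\overline{P_1}=\frac{4g^2\Gex}{(\Gamma+\kappa)(4g^2+\kappa\Gamma)}=\frac{Cz}{(z+1+\kappa/\gamma_1)(z+s^2)},\qquad z=\frac{\Gex}{\gamma_1}.
\end{equation}
The maximum lies at $z=s\sqrt{1+\kappa/\gamma_1}$ and equals Eq.~(\ref{lin}).

\subsection{Closing the remaining gap}

We adapt Hamiltonian amplification~\cite{Arenz}, keeping track of the bath. Add an auxiliary mode $h$ to the detector. For $G>1$ define the independent bosonic modes
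\begin{equation}
\tilde a=\sqrt G\,a-\sqrt{G-1}\,h^\dagger,\qquad \tilde h=\sqrt G\,h-\sqrt{G-1}\,a^\dagger,
\qquad\text{so that}\qquad a=\sqrt G\,\tilde a+\sqrt{G-1}\,\tilde h^\dagger .
\end{equation}
Prepare their joint vacuum, couple the line to $\tilde a$, and apply the detector operation $\exp(i\pi\tilde h^\dagger\tilde h)$ at short regular intervals. This operation reverses the sign of $\tilde h$. As the interval shrinks, terms odd in $\tilde h$ average away, and the fixed part of Eq.~(\ref{me}) becomes
\begin{equation}
-i\sqrt G\,g[\tilde a^\dagger b+\tilde ab^\dagger,\rho]+\kappa D[b]\rho+G\gamma_1D[\tilde a]\rho+(G-1)\gamma_1D[\tilde h^\dagger]\rho .
\end{equation}
To justify the limit, count only the one temporal mode emitted by the averaged system. At fixed $G$ and $\tau$, the map from the initial oscillator and the injected mode to the counted mode and the final oscillator is a two-mode Gaussian channel. Its parameters solve finite systems of linear differential equations with periodically switched coefficients, so they converge to those of the averaged system. The number state transition probabilities converge with them.

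The mode $\tilde h$ has decoupled. What remains is the harmonic detector with $g^2\to Gg^2$ and $\gamma_1\to G\gamma_1$, which leaves $C$ unchanged. Equation~(\ref{lin}) becomes $C/(s+\sqrt{1+\kappa/G\gamma_1})^2$, and this tends to $C/(s+1)^2=\eta$ as $G\to\infty$. The count distribution thus approaches $B_\eta(k|n)$, the prepared states approach $\mathcal E_\eta(\sigma)$, and $Q_n\to\eta^{2n}$. Equation~(\ref{qnd}) and the limits of Section~\ref{secII} are therefore sharp.

\section{Device parameters}

Table~\ref{tab} lists the values used in the main text. We assume that the published relaxation rates also hold on resonance. Reference~\cite{Makihara} quotes $4g^2T_2^*/\kappa>3\times10^6$ with $T_2^*=3.2\,\mu$s. We take this lower value and replace $T_2^*$ by $1/\gamma_1$ to obtain $C$. For Ref.~\cite{AA}, $|\chi|/2\pi=1.56$\,MHz, so two binary digits take $3\pi/4|\chi|=240$\,ns. The state $\ket3$ survives this wait with probability $e^{-1.68}=0.19$.

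\begin{table}[h]
\centering
\begin{tabular}{lcc}\hline
Parameter & Ref.~\cite{AA} & Ref.~\cite{Makihara}\\ \hline
$g/2\pi$ & 15.7\,MHz & 1.68\,MHz (inferred)\\
$1/\kappa$ & 430\,ns & 2.1\,ms\\
$1/\gamma_1$ & $1.14\,\mu$s & $31\,\mu$s\\
$C$ & $1.9\times10^4$ & $2.9\times10^7$\\
$\eps$ & $1.44\times10^{-2}$ & $3.7\times10^{-4}$\\
Level $n$ & 3 & 85\\
$\Gamma/2\pi$ in Eq.~(\ref{Ln}) & 60\,MHz & 41.5\,MHz\\
Transmon, $(1-L_n)^2$ & $>0.73$ & $>0.90$\\
Harmonic detector, $\eta_\text{lin}^{2n}$ & 0.85 & 0.94\\
Optimal protocol, $\eta^{2n}$ & 0.92 & 0.94\\ \hline
\end{tabular}
\caption{Device parameters and calculated QND success probabilities, for an ideal counter and source and no pure dephasing.}
\label{tab}
\end{table}

\end{document}
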